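# A formula for weight multiplicities of affine Lie algebras

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In [S], Sahi wrote each weight multiplicity of a finite-dimensional simple Lie algebra as a sum of explicit positive rational numbers. In this paper we show that his formula holds, with no correction terms, for every affine Kac–Moody algebra, twisted or untwisted. We also show that this is its exact range: it fails for every symmetrizable Kac–Moody algebra of indefinite type.

Ram and Yip [RY] found a formula of the same kind for Macdonald polynomials, again for finite root systems. The formulas of Littelmann [Li] and Lenart–Postnikov [LP] apply to all symmetrizable algebras, but they count folded paths subject to a Bruhat condition, whereas Sahi's formula gives a weight to every folded path. In affine type infinitely many paths can contribute to one multiplicity, so we obtain an infinite series. Unlike the formulas of Freudenthal and Kostant, it involves only the real roots.

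As an illustration, not used below, take the weight $\Lambda_0-\delta$ of the basic representation of $\widehat{\mathfrak{sl}}_2$. After collecting the terms which describe the same broken line, the series is

$$2\left(\frac1{1\cdot4\cdot1}+\frac1{1\cdot6\cdot4}+\frac1{4\cdot7\cdot1}+\frac1{1\cdot8\cdot6}+\frac1{6\cdot11\cdot4}+\cdots\right)=1 .$$

There is one term for each Farey triple $\frac pd<\frac{p+p'}{d+d'}<\frac{p'}{d'}$ in $[0,1]$. A fraction $\frac pd$ contributes the factor $p+2d-1$, except that $\frac11$ contributes $1$.

Let $\mathfrak g$ be the Kac–Moody algebra of an indecomposable symmetrizable Cartan matrix. Let $V$ be the real form of $\mathfrak h^*$, with the invariant form scaled so that the $|\alpha_i|^2=(\alpha_i,\alpha_i)$ are positive rationals. We write $R$ for the set of real roots, $\Delta^+$ for the set of all positive roots, $Q$ for the root lattice and $W$ for the Weyl group. As usual $\beta^\vee=2\beta/|\beta|^2$ and $(\rho,\alpha_i^\vee)=1$. Fix $\eta\in V$ such that the numbers $(\eta,\alpha_i)$ are positive and linearly independent over $\mathbb Q$.

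Let $\lambda\in V$ be a dominant integral weight with finite stabilizer $W_\lambda$. In affine type this excludes only the one-dimensional modules. Let $\chi_\lambda=\sum m_\lambda(\mu)e^\mu$ be the character of the irreducible module of highest weight $\lambda$.

**Definition:**

1. $S$ is the set of *steps* $a=(m,\beta)$, where $\beta\in R^+$, $m\in\mathbb Z$ and $0<m<(\lambda,\beta^\vee)$. It is totally ordered by increasing *time* $t_a:=m/(\lambda,\beta^\vee)$ and, for equal times, by decreasing $(\eta,\beta)/(\lambda,\beta)$.
2. $r_a(y):=s_\beta y+m\beta$ and $c_a:=\big(m+(\rho,\beta^\vee)\big)^{-1}$.
3. For a finite subset $J=\{a_1<\dots<a_r\}$ of $S$, put $r_J:=r_{a_1}\cdots r_{a_r}$ and $c_J:=c_{a_1}\cdots c_{a_r}$.

**1.1. Theorem.** *Let $\mathfrak g$ be affine. For $\mu$ in $\lambda+Q$ we have $m_\lambda(\mu)=\frac{|W_\mu|}{|W_\lambda|}\sum_J c_J$, where $J$ runs over the finite subsets of $S$ with $r_J\lambda\in W\mu$. Equivalently,*

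$$\chi_\lambda=\frac1{|W_\lambda|}\sum_{w\in W}\sum_{J}c_J\,e^{wr_J\lambda}.\tag{1}$$

In finite type, $S$ lists the walls crossed by a minimal gallery from $0$ to $\lambda$. There (1) is [S, Theorems 1.1 and 1.2] for the corresponding reduced word, with the origin moved to the minuscule weight $\overline\lambda$ of [S].

In affine type the series can be grouped into a finite sum of positive rational numbers.

**1.2. Theorem.** *For each $\mu$, only finitely many pairs $(r_J,|J|)$ occur in Theorem 1.1. The sum of the $c_J$ belonging to one such pair is rational.*

Theorem 1.1 is a special case of a formula with parameters. Let $k_\beta>0$, $\beta\in R$, be $W$-invariant, and choose $\rho_k$ with $(\rho_k,\alpha_i^\vee)=k_{\alpha_i}$. We extend $k$ to the imaginary roots $N\delta$ by

$$2(\rho_k,\delta)\sum_{d\mid N}d\,k_{d\delta}=b_N:=\sum_{m\beta+m'\beta'=N\delta}k_\beta k_{\beta'}|\beta||\beta'| ,\tag{2}$$

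where $m,m'\ge1$ and $\beta,\beta'\in R^+$. Let $P_\lambda=\sum p(\mu)e^\mu$ be the unique $W$-invariant series supported in $\lambda-Q^+$ such that $p(\lambda)=1$ and, for dominant $\mu$,

$$\big(|\lambda+\rho_k|^2-|\mu+\rho_k|^2\big)p(\mu)=2\sum_{\alpha\in\Delta^+}k_\alpha\sum_{j\ge1}(\mu+j\alpha,\alpha)\,p(\mu+j\alpha).\tag{3}$$

If $k$ is constant on $R$, then $k_{N\delta}=k\operatorname{mult}(N\delta)$ by Lemma 2.2. For untwisted $\mathfrak g$, equation (3) then identifies $P_\lambda$ with the affine Jack (or Jacobi) polynomial of Etingof and Kirillov [EK, §6].

**1.3. Theorem.** *Let $\mathfrak g$ be affine, and redefine $c_a:=k_\beta/\big(m+(\rho_k,\beta^\vee)\big)$. Then the right side of (1) converges coefficientwise to $P_\lambda$.*

Finally, we prove the converse of Theorem 1.1.

**1.4. Theorem.** *Let $\mathfrak g$ be of indefinite type. For every $\eta$, formula (1) is false for $\lambda=L\rho$ for all but finitely many positive integers $L$.*

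The proof in [S] applies the intertwiners of [C2] along a reduced word in $W\ltimes Q$. In affine type no such word is available, because the times $t_a$ are dense in $[0,1]$. Our argument has three parts.

First, we attach commuting operators to each Farey subinterval of $[0,1]$. They are modelled on Cherednik's operators (see [O], and [C1] for affine root systems), but they have an extra term at each end of the interval. The term at time $0$ produces the imaginary roots.

Second, we show that their joint null vector has non-negative coefficients and is multiplicative under subdivision. This gives convergence and an upper bound for the series. In finite type, the interplay of such a recursion with a subword formula is familiar from stable bases [Su].

Third, we show that nothing is lost in the limit of fine subdivisions.

The indexing of folds by pairs $(m,\beta)$ ordered by time comes from [LP]; we treat only the orders defined above, and not arbitrary $\lambda$-chains. The graph in Section 3 is a variant of the double affine Bruhat order of [BKP]. See [Mu] and [HP] for related finiteness theorems, which we do not use.

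## 2. Preliminaries

In Sections 2–7 the algebra $\mathfrak g$ is affine and $c_a$ is as in Theorem 1.3. The *level* of $v\in V$ is $(v,\delta)$; that of $\lambda$ is positive. The following facts are in [K], Chapters 4–6 and the exercises to Chapter 11.

**2.1. Proposition.**

1. *The vectors of level $0$ form the span of $Q$. On this space the form is positive semidefinite with radical $\mathbb R\delta$, and $Q\cap\mathbb R\delta=\mathbb Z\delta$.*
2. *$R$ is a finite union of progressions $\beta+\mathbb Zp\delta$.*
3. *$W$ is a finite extension of a lattice of translations. This lattice contains $s_\beta s_{\beta'}$ whenever $\beta,\beta'$ are proportional modulo $\delta$. If $v,v'$ have positive level, then $(v,wv')\to-\infty$ as $w$ leaves every finite set.*
4. *(Freudenthal) The multiplicities $m_\lambda(\mu)$ satisfy (3) with $\rho_k=\rho$ and $k_\alpha=\operatorname{mult}(\alpha)$.*
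5. *(Peterson) For $\alpha\in Q^+\setminus0$, the numbers $q_\alpha=\sum_{n\ge1}\frac1n\operatorname{mult}(\alpha/n)$ satisfy*
$$(\alpha,\alpha-2\rho)q_\alpha=\sum_{\alpha'+\alpha''=\alpha}(\alpha',\alpha'')q_{\alpha'}q_{\alpha''}.\qquad\square$$

**2.2. Lemma.** *If $k$ is constant on $R$, then $k_{N\delta}=k\operatorname{mult}(N\delta)$.*

*Proof:* By homogeneity we may take $k=1$. Put $\alpha=N\delta$ in Peterson's identity. The left side is $-2(\rho,\delta)\sum_{d\mid N}d\operatorname{mult}(d\delta)$. A non-zero term on the right has $\alpha'=m\beta$ and $\alpha''=m'\beta'$ with $\beta,\beta'$ real. It equals $-|\alpha'||\alpha''|/mm'=-|\beta||\beta'|$. Now compare with (2). $\square$

Put $\xi=-\rho_k$. The group $G=W\ltimes Q$ acts on $V$ by affine isometries preserving the level. We regard each pair $a=(m,\beta)\in\mathbb Z\times R$ as an affine function, called an *affine root*, and write

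$$a(y)=|\beta|\big(m-(\beta^\vee,y)\big),\qquad n_a=\beta/|\beta|,\qquad \kappa_a=k_\beta|\beta| .$$

A *wall* is a pair $\pm a$, or its zero set. The group $G$ permutes the affine roots by $ga=a\circ g^{-1}$ and preserves $\kappa$. For $a\in S$ we have $c_a=\kappa_a/a(\xi)$. Direct computation gives

$$r_ay=y+a(y)n_a,\qquad b(r_ay)=b(y)-2(n_a,n_b)a(y),\tag{4}$$

$$|r_ay-v|^2=|y-v|^2+a(y)a(v).\tag{5}$$

For $g\in G$ we put $H_y(g)=|y-\xi|^2-|gy-\xi|^2$. This is an affine function of $y$.

## 3. Intervals

Subtracting a multiple of $\lambda$ from $\eta$ does not change the order on $S$, so in Sections 3–7 we replace $\eta$ by such a vector of level $0$. Then $(\eta,\beta^\vee)$ takes finitely many values on $R$, none of them zero. Fix $s_*$ larger than all $|(\eta,\beta^\vee)|$ and such that $\eta+s_*\lambda$ is strictly dominant.

We extend scalars to the ordered field $\mathbb F=\mathbb R(\epsilon)$, where $\epsilon$ is a positive infinitesimal. The line $X(t)=t\lambda+\epsilon\eta$ crosses the walls of $S$ one at a time, in the given order. A *stop* is a point $X(t+s\epsilon)$ lying on no wall, where $t\in\mathbb Q\cap[0,1]$ and $s\in\mathbb R\setminus0$. Its *real part* is $t\lambda$. We write $t^\pm$ for the stops $X(t\pm s_*\epsilon)$.

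**Definition:** An *interval* is a pair of stops $I=(A,B)$ of one of two kinds.

1. A *Farey interval* is $(t_1^+,t_2^-)$, where $t_1=p/d$ and $t_2=p'/d'$ satisfy $p'd-pd'=1$. We put $x_i=t_i\lambda$ and $|I|=1/dd'$.
2. A *short interval* is $(X(t+s\epsilon),X(t+s'\epsilon))$, where $0<t<1$ and $s<s'$. It is *central* if $s<0<s'$.

Let $S_I=\{a\mid a(A)>0>a(B)\}$. This is a subset of $S$, and it equals $S$ for $I=(0^+,1^-)$.

An *elementary subdivision* cuts a short interval in two at a stop, or cuts a Farey interval into $(t_1^+,t^-)$, $(t^-,t^+)$, $(t^+,t_2^-)$, where $t=\frac{p+p'}{d+d'}$. A *subdivision* is a finite succession of these.

Given $I$, we draw an *edge* $g\to r_ag$ in $G$ whenever $a(A)>0>a(gB)$. Let $G_I$ be the set of elements which can be reached from $1$ along edges. An *ancestor* of $g$ is an element on a path from $1$ to $g$. By (5), the function

$$e(g)=|B-A|^2-|gB-A|^2$$

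increases along each edge, by $-a(A)a(gB)$. Write $B-A=\tau\lambda$, and let $\Pi$ be the convex hull of $W\lambda$ over $\mathbb F$.

**3.1. Lemma.** *Every $g\ne1$ in $G_I$ satisfies $gB-A\in\tau\Pi$ and $gB\ne B$. For any $g\in G$ with these two properties, $B-gB$ is a non-negative combination of simple roots, and*

$$H_B(g)\ge 2(A-\xi,B-gB)>0.$$

*Proof:* For an edge $g\to r_ag$, the vector $r_agB-A$ lies between $gB-A$ and its reflection $r_agB-r_aA$. Together with $e(g)>0$, this gives the first assertion.

For $v\in\Pi$, the vector $\lambda-v$ is a non-negative combination of simple roots, and $|v|^2\le|\lambda|^2$. Moreover $A-\xi$ is strictly dominant. The second assertion now follows from $H_B(g)=e(g)+2(A-\xi,B-gB)$. $\square$

For a Farey interval we put

$$E(g)=dd'\big(|x_2-x_1|^2-|gx_2-x_1|^2\big)=2(\lambda,x_2-gx_2)-dd'|x_2-gx_2|^2.\tag{6}$$

**3.2. Lemma.** *Fix $E_0$. The number of $g\in G_I$ with $E(g)\le E_0$ is bounded independently of the Farey interval $I$. So is $d'|gx_2-x_2|$ for these $g$.*

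*Proof:* For an edge $g\to r_ag$ write $a(x_1)=|\beta|i/d$ and $a(gx_2)=-|\beta|j/d'$. Then $i,j$ are non-negative integers, and $E$ increases by $|\beta|^2ij$. By (4), $\ell_1(g)=d|gx_1-x_1|$ increases by at most $i|\beta|$, and $\ell_2(g)=d'|gx_2-x_2|$ increases by at most $j|\beta|$.

If $i=0$, then $a(A)>0$ and the choice of $s_*$ give $a(x_2)\ge0$. By (5), $\ell_2$ does not increase. Similarly, if $j=0$ then $a(gx_1)\le0$, and $\ell_1$ does not increase. Thus both increments are always at most $ij|\beta|$, and $\ell_1,\ell_2=O(E)$ on $G_I$.

The vectors $d(gx_1-x_1)$ and $d'(gx_2-x_2)$ lie in $Q$. Hence, for $E(g)\le E_0$, there are boundedly many possibilities for $gx_1$ and $gx_2$ modulo $\delta$, and for $E(g)$. A vector of non-zero level is determined by its norm and its class modulo $\delta$. So these data determine $gx_2$ and $w\lambda$, where $w$ is the linear part of $g$. This leaves at most $|W_\lambda|$ choices for $g$. $\square$

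**3.3. Lemma.**

1. *Each $g\in G_I$ has finitely many ancestors. If $I$ is short and not central, then $G_I$ and $S_I$ are finite.*
2. *If $I_1,\dots,I_n$ is an elementary subdivision, then each $g\in G$ has finitely many factorizations $g_1\cdots g_n$ with $g_i\in G_{I_i}$.*

*Proof:* For Farey intervals, part 1 follows from Lemma 3.2. For a short interval write $A=x+\epsilon v$ and $B=x+\epsilon v'$. An element $g\in G_I$ fixes $x$, so it is determined by its linear part $w$. Since $e(g)=2\epsilon^2(v,wv'-v')\ge0$, part 1 follows from Proposition 2.1(3).

For a short interval, part 2 follows because one of the two pieces is not central. For a Farey interval let $x=t\lambda$ be the point of division. Then

$$gx_2-x_1=(g_1x-x_1)+w_1w_2(g_3x_2-x),$$

where $w_i$ is the linear part of $g_i$. By Lemma 3.1, the two summands fall short of $(t-t_1)\lambda$ and $(t_2-t)\lambda$ by non-negative combinations of simple roots. Their sum is fixed, so both are bounded. Hence $E(g_1)$ and $E(g_3)$ are bounded, and Lemma 3.2 applies. $\square$

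## 4. Pencils of affine reflections

Given affine roots $a_0\ne\pm a_1$, define $a_i$ for all $i\in\mathbb Z$ by

$$a_{i+1}=-r_{a_i}a_{i-1}=2\nu a_i-a_{i-1},\qquad \nu=(n_0,n_1),\quad n_i:=n_{a_i}.$$

The set of ordered pairs of walls $(a_{i-1},a_i)$ is called a *pencil*. The pencils partition the ordered pairs of distinct walls. The following quantities do not depend on $i$:

$$h=r_{a_{i-1}}r_{a_i},\qquad \kappa_{a_{i-1}}\kappa_{a_i},\qquad (a_{i-1}\wedge a_i)(v,v'):=a_{i-1}(v)a_i(v')-a_{i-1}(v')a_i(v).$$

If $|\nu|<1$, the sequence is periodic, because $4\nu^2$ is an integer. Otherwise we choose signs so that $\nu=1$. Then $n_1-n_0\in\mathbb R\delta$ and $a_i=a_0+iu$, where $u\ne0$ is an affine function of the level. In this case (4) and (5) give

$$hv-v=a_1(v)(n_1-n_0)-u(v)n_0,\tag{7}$$

$$|v-\xi|^2-|hv-\xi|^2=u(v)a_0(\xi)-a_1(v)u(\xi).\tag{8}$$

**Definition:** A pencil is *cuspidal at $x\in V$* if it can be written $a_i=a_0+iu$ with $a_0(x)>0$, $u(x)=0$, and $u$ an increasing function of the level. We put

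$$\Theta_x=\sum_h\theta_x(h)h:=\sum_{\text{pencils cuspidal at }x}\kappa_{a_0}\kappa_{a_1}\,r_{a_0}r_{a_1}.$$

Clearly $\Theta_{gx}=g\Theta_xg^{-1}$. Write $\sigma_A(a)$ for the sign of $a(A)$. For an interval $(A,B)$, an element $g\in G$ and a pencil, put $\sigma_i=\sigma_A(a_i)$, $\sigma_i'=\sigma_{gB}(a_i)$ and

$$\Sigma=\frac14\sum_i(\sigma_i-\sigma'_i)(\sigma_{i-1}+\sigma'_{i+1}).$$

The sum is over a period if the sequence is periodic. Its $i$-th term is non-zero exactly when $g\to r_{a_i}g\to hg$ is a path.

**4.1. Lemma.** *For a Farey interval, $\Sigma=1$ if the pencil is cuspidal at $x_1$, $\Sigma=-1$ if it is cuspidal at $gx_2$, and $\Sigma=0$ otherwise. For a short interval and $g\in G_I$, we always have $\Sigma=0$.*

*Proof:* The summand is

$$\sigma_{i-1}\sigma_i-\sigma_i'\sigma'_{i+1}+(\sigma_i\sigma'_{i+1}-\sigma_{i-1}\sigma'_i).$$

In the periodic case, specialize $\epsilon$ to a small positive number. Then $a_i(A)$ and $a_i(gB)$ are multiples of sequences $\sin(i\vartheta+\varphi)$, where $\nu=\cos\vartheta$ and $0<\vartheta<\pi$. They have equally many sign changes in a period, so $\Sigma=0$.

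If $a_i=a_0+iu$, let $n,n'\in\{0,1\}$ be the numbers of sign changes of $\sigma,\sigma'$. Then

$$\Sigma=\tfrac12(n'-n)+\tfrac14(\sigma_\infty\sigma'_\infty-\sigma_{-\infty}\sigma'_{-\infty}),$$

which vanishes if $n=n'$. The infinitesimal part of a stop has non-zero level. Hence $n=0$ exactly when $u(x)=0\ne a_0(x)$ at the real part $x$ of $A$, and similarly for $n'$. For a short interval this gives $n=n'$.

If $\sigma\equiv1$ and $n'=1$, then $\Sigma=\frac12(1+\sigma'_\infty)$. If $\sigma'\equiv1$ and $n=1$, then $\Sigma=\frac12(\sigma_\infty-1)$. Since $gx_2$ has higher level than $x_1$, the lemma follows. $\square$

In particular, each pencil cuspidal at $x_1$ or $gx_2$ yields its own path of two edges from $g$ to $hg$. By Lemma 3.3, the coefficients of $\Theta_{x_1}$ and $\Theta_{x_2}$ are therefore finite.

**4.2. Lemma.** *Let $A$ be a stop with real part $x$, and let $v$ have the same level as $x$. Then the terms of*

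$$\sum_h\ \sum_{\text{walls }b}\theta_x(h)\big(\sigma_A(b)-\sigma_{hA}(b)\big)\kappa_b\,b(v)\;r_bh$$

*cancel in pairs.*

*Proof:* By (7) we have $hx\equiv x$ modulo $\delta$, so only walls with $b(x)=0$ contribute. For these put $h'=r_bhr_b$ and $b'=h^{-1}b$. Since $r_b$ fixes $x$, we have $\theta_x(h')=\theta_x(h)$.

By (7), $b'=b+ju$ and $hb=b-ju$, where $j=2(n_b,n_0)$. Thus $b'(x)=0$, $b'(v)=b(v)$ and $r_bhb=-b'$. The last equation gives $r_{b'}h'=r_bh$.

Conjugation by $r_b$ changes the sign of $j$, so $h'^{-1}b'=b$. It follows that $(h,b)\mapsto(h',b')$ is an involution, and that $\sigma_{hA}(b)=\sigma_A(b')$ and $\sigma_{h'A}(b')=\sigma_A(b)$. So the involution changes the sign of each term. $\square$

## 5. The intertwining relation

**Definition:** For an interval $I=(A,B)$ and $y\in V\otimes\mathbb F$, let $H_y$ be the operator multiplying $g$ by $H_y(g)$, and put

$$N_yg=-\sum_{g\to r_ag}\kappa_a\,a(gy)\,r_ag=-\frac12\sum_{\text{walls }a}\big(\sigma_A(a)-\sigma_{gB}(a)\big)\kappa_a\,a(gy)\,r_ag .$$

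For a short interval put $M_y=0$. For a Farey interval put

$$M_yg=\omega_{x_1}(y)\,\Theta_{x_1}g-\omega_{x_2}(y)\,g\,\Theta_{x_2},\qquad \omega_x(y)=\frac{(\delta,y-x)}{(\delta,x-\xi)} .$$

Finally, with an indeterminate $z$, let

$$D_y=D^I_y=H_y-zN_y-z^2M_y.$$

By Lemmas 3.3 and 4.1, these operators act on the space of all formal sums $\sum_{g\in G_I}f(g)g$ with $f(g)\in\mathbb F[z]$. Each coefficient of the result is a finite sum.

**5.1. Proposition.** *The operators $D_y$ on this space commute pairwise.*

*Proof:* We examine the powers of $z$ in $[D_y,D_{y'}]g$. Put $v=gy$ and $v'=gy'$.

The constant term is zero. So is the coefficient of $z^4$, since left and right multiplications commute. By (5),

$$[H_y,N_{y'}]g=\sum_{g\to r_ag}\kappa_a\,a(\xi)a(v)a(v')\,r_ag.$$

This is symmetric in $y,y'$, so the coefficient of $z$ vanishes.

The coefficient of $z^2$ is $[N_y,N_{y'}]-[H_y,M_{y'}]+[H_{y'},M_y]$. By (4),

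$$[N_y,N_{y'}]g=\frac14\sum_{a,b}\big(\sigma_A(a)-\sigma_{gB}(a)\big)\big(\sigma_A(b)-\sigma_{r_agB}(b)\big)\kappa_a\kappa_b\,(b\wedge a)(v,v')\,r_br_ag .$$

We group the pairs $(b,a)$ into pencils and apply Lemma 4.1. For a short interval the result is zero, and the proof is complete. For a Farey interval we get

$$[N_y,N_{y'}]g=\sum\pm\kappa_{a_0}\kappa_{a_1}(a_0\wedge u)(v,v')\,hg ,$$

with sign $+$ for pencils cuspidal at $x_1$ and sign $-$ for those cuspidal at $gx_2$. In the same notation,

$$M_{y'}g=-\sum\pm\kappa_{a_0}\kappa_{a_1}\frac{u(v')}{u(\xi)}\,hg.$$

By (8), and since $a_1\wedge u=a_0\wedge u$, this gives $[H_y,M_{y'}]-[H_{y'},M_y]=[N_y,N_{y'}]$.

The coefficient of $z^3$ is $[N_y,M_{y'}]-[N_{y'},M_y]$. Let $K_1$ be left multiplication by $\Theta_{x_1}$, and $K_2$ right multiplication by $\Theta_{x_2}$.

If $\omega_{x_1}(y)=0$, then $hv\equiv v$ modulo $\delta$ for each $h$ in $\Theta_{x_1}$. Hence $[N_y,K_1]g$ is the sum in Lemma 4.2 for $(A,v)$, multiplied on the right by $-\frac12g$. If $\omega_{x_2}(y)=0$, then $[N_y,K_2]g$ is the sum for $(B,y)$, multiplied on the left by $-\frac12g$.

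Thus the affine function $y\mapsto[N_y,K_i]$ vanishes where $\omega_{x_i}$ does. So it equals $\omega_{x_i}(y)$ times a fixed operator. Therefore $[N_y,M_{y'}]$ is symmetric in $y,y'$. $\square$

**5.2. Corollary.** *There is a unique formal sum $U_I=\sum_rz^rU_I^{(r)}$ on $G_I$ with $U_I(1)=1$ and $D_yU_I=0$ for all $y$. Its coefficients are real and non-negative, and*

$$U_I^{(0)}=1,\qquad U_I^{(1)}=\sum_{a\in S_I}c_ar_a.$$

*If $U_I^{(r)}(g)\ne0$, there is a path of $r$ edges from $1$ to $g$.*

*Proof:* The operator $D_B$ is triangular. Its diagonal entry at $1$ is zero, and the others are positive by Lemma 3.1. So a null vector of $D_B$ is determined by its coefficient at $1$, which can be prescribed. This defines $U_I$.

By Proposition 5.1, $D_yU_I$ is a null vector of $D_B$. Its coefficient at $1$ is zero, so it vanishes.

The entries of $N_B$ and $M_B$ are non-negative, hence so are the coefficients of $U_I$. They are real by induction, because for $g\ne1$ in $G_I$ we have $H_y(g)\ne0$ for some real $y$. The remaining assertions follow from the recursion and from $H_B(r_a)=-a(B)a(\xi)$. $\square$

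**5.3. Proposition.** *If $I_1,\dots,I_n$ is a subdivision of $I$, then $U_I=U_{I_1}\cdots U_{I_n}$.*

*Proof:* We may assume that the subdivision is elementary. For $g_i\in G_{I_i}$ put $y_i=g_{i+1}\cdots g_ny$. We claim the intertwining relation

$$D^I_y(g_1\cdots g_n)=\sum_ig_1\cdots g_{i-1}\big(D^{I_i}_{y_i}g_i\big)g_{i+1}\cdots g_n .$$

For $H$, and for the second expression for $N$, the right side telescopes. For $M$ we need only consider a Farey interval cut at $x=t\lambda$. The two extra terms there are $\omega_x(y)\,g_1(g_2\Theta_x-\Theta_xg_2)g_3$, and they cancel because $g_2$ fixes $x$.

Let $U'=U_{I_1}\cdots U_{I_n}$. By Lemma 3.3, only finitely many terms contribute to each coefficient when we apply the relation to $U'$. Hence $D_y^IU'=0$.

Write $I_i=(A_i,B_i)$, and let $w_i$ be the linear part of $g_i$. For $g=g_1\cdots g_n$ we have

$$gB-A=\sum_i w_1\cdots w_{i-1}(g_iB_i-A_i)\in\tau\Pi.$$

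If some $g_i\ne1$, then the first such summand falls strictly short of $B_i-A_i$, so $gB\ne B$. By Lemma 3.1, $H_B$ is positive on the supports of $U'^{(r)}$ and $U_I^{(r)}$ for $r\ge1$. The equation $D_B^I(U'-U_I)=0$ now gives $U'^{(r)}=U_I^{(r)}$ by induction on $r$. $\square$

## 6. Convergence

We shall compare $U_I$ with

$$T_I=\sum_{J\subseteq S_I\text{ finite}}z^{|J|}c_Jr_J .$$

In the next two lemmas $g\in G$ and $r\ge2$ are fixed. All constants are positive real numbers, independent of the interval being estimated.

Let $\mathcal F_N$ be the set of Farey pieces obtained by subdividing $(0^+,1^-)$ until each of them has $d+d'>N$. Their lengths are at most $1/N$ and add up to $1$.

**6.1. Lemma.** *We have $\sum_{I\in\mathcal F_N}U_I^{(r)}(g)\to0$ as $N\to\infty$.*

*Proof:* Suppose $g\in G_I$. By (6), $E(g)=O(1)$, so by Lemma 3.2 the number of ancestors of $g$ is bounded. We use the equation $D_{x_2}U_I=0$ on these ancestors.

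An ancestor $g'\ne1$ has $E(g')\ge\min_{\beta\in R}|\beta|^2$, since an edge leaving $1$ has $i,j\ge1$ in the proof of Lemma 3.2. By Lemma 3.1 and (6),

$$H_{x_2}(g')\ge2(\rho_k,x_2-g'x_2)\ge\mathrm{const}\cdot(\lambda,x_2-g'x_2)\ge\mathrm{const}.$$

The relevant entries of $N_{x_2}$ are $O(1/d')$, by Lemma 3.2 and (4). Those of $M_{x_2}$ are $O(|I|)$, since $\omega_{x_2}(x_2)=0$, $\omega_{x_1}(x_2)=O(|I|)$, and the number of paths is bounded.

For $a\in S_I$, the fraction $t_a$ lies strictly between Farey neighbours. Hence $(\lambda,\beta^\vee)\ge d+d'$ and $c_a=O(1/(d+d'))$. Induction on $r$ now gives

$$U_I^{(2)}(g)=O(|I|),\qquad U_I^{(r)}(g)=O(|I|/d')\quad(r\ge3).$$

For any $D$, at most $D^2$ pieces have $d'\le D$. So $\sum|I|/d'\le1/D+D^2/N$, which settles the case $r\ge3$.

For $r=2$ we may assume $g=r_br_a\ne1$ with $a\in S$. We claim that $\psi(t)=t\lambda-g(t\lambda)$ is not identically zero modulo $\delta$. Otherwise (4) shows that $n_a,n_b$ are proportional modulo $\delta$. The linear part of $g$ is then a translation in the finite group $W_\lambda$, hence trivial. So $g$ translates $V$ by a multiple of $n_a$, and $\psi\equiv0$ modulo $\delta$ forces $g=1$.

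By (6), $g\in G_I$ implies $|\psi(t_2)|^2=O(1/N)$. Since $\psi$ is affine, the pieces with this property have total length $O(N^{-1/2})$. $\square$

**6.2. Lemma.** *Fix a rational $t\in(0,1)$, and let $I_s=(X(t-s\epsilon),X(t+s\epsilon))$. Then $U_{I_s}^{(r)}(g)\to0$ along some sequence of positive $s\to0$.*

*Proof:* Suppose that $(\eta,\beta^\vee)$ takes $l$ values. For each value, the set of $1/s$ for which $(\eta,\beta^\vee)/s$ is within $1/4l$ of an integer has density $1/2l$. We let $s\to0$ avoiding these $l$ sets. Putting $v=\eta-s\lambda$ and $v'=\eta+s\lambda$, we then have

$$|(\beta^\vee,v)|\ge s/4l,\qquad |(\beta^\vee,v')|\ge s/4l\qquad(\beta\in R).$$

In particular $I_s$ is an interval.

Identify the elements of $G_{I_s}$ with their linear parts. Then

$$\epsilon^{-2}e(w)=4s(\lambda,v'-wv')-|v'-wv'|^2.$$

This is $O(s)$ for $g$, hence for all ancestors of $g$. By Lemma 3.1 we also get $H_B(w)\ge\mathrm{const}\cdot e(w)/\epsilon s$.

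For an edge $w\to s_\beta w$ put $i=-(\beta^\vee,v)$ and $j=(\beta^\vee,wv')$. These are positive real numbers, and $e$ increases by $\epsilon^2|\beta|^2ij$.

The equation $D_BU_{I_s}=0$ expresses $U_{I_s}^{(r)}(g)$ as a sum over paths of $r$ edges from $1$ to $g$. Each edge contributes the factor

$$\epsilon k_\beta|\beta|^2j/H_B(s_\beta w)=O(s/i)=O(1).$$

The first edge contributes $c_a$ for some $a\in S_{I_s}$. This is $O(s)$, because $s(\lambda,\beta^\vee)>|(\eta,\beta^\vee)|$.

It remains to bound the number of paths. The vector $\zeta=wv'+v$ has level $0$, starts at $2\eta$, and satisfies $(\beta^\vee,\zeta)=j-i$. An edge replaces it by $\zeta-j\beta=s_\beta\zeta-i\beta$.

Suppose that $\zeta$ is within $O(s)$ of $2W\eta$ modulo $\delta$. Then $|j-i|\ge\mathrm{const}$ for small $s$. Since $ij=O(s)$, we get $\min(i,j)=O(s)$. Thus the new $\zeta$ is again within $O(s)$ of $2W\eta$. Moreover $v$ and $wv'$ have levels $\mp s(\lambda,\delta)$, so Proposition 2.1(2) leaves only boundedly many choices for $\beta$. Repeating this $r$ times bounds the number of paths. $\square$

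**6.3. Proposition.** *For every interval, the coefficients of $T_I$ converge and $T_I=U_I$.*

*Proof:* Given a finite set $F\subseteq S_I$, subdivide $I$ so that each piece contains at most one element of $F$. Corollary 5.2 and Proposition 5.3 show that $U_I$ dominates the ordered product $\prod_{a\in F}(1+zc_ar_a)$ coefficientwise. Hence $T_I\le U_I$.

The two sides agree in degrees $0$ and $1$. Suppose they agree for all intervals in degrees below $r$, and put $f_I=U_I^{(r)}(g)-T_I^{(r)}(g)$. Both $T$ and $U$ are multiplicative under subdivision, so $f$ is additive. Also $0\le f_I\le U_I^{(r)}(g)$.

Let $I$ be short and not central. By subdividing we may assume $|S_I|\le1$, and the empty case is trivial. If $S_I=\{a\}$, let $Y$ be the point where the line meets this wall. Every other wall $b$ has the same sign at $A$, $Y$ and $B$. Applying this to $r_ab$ as well, we see that no edge leaves $r_a$. Thus $U_I$ has degree $1$, and $f_I=0$.

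If $I$ is central, it follows that $f_I=f_{I_s}$ for small $s$. So $f_I=0$ by Lemma 6.2. Finally, if $I$ is a Farey interval, then $f_I\le\sum_{I'\in\mathcal F_N}f_{I'}$ for large $N$. So $f_I=0$ by Lemma 6.1. $\square$

## 7. The affine Jacobi polynomials

We first identify the extra term at time $0$.

**7.1. Lemma.** *Each $h$ occurring in $\Theta_0$ satisfies $h(0)=-N\delta$ for some integer $N\ge1$. The sum of the $\theta_0(h)$ with given $N$ is the number $b_N$ of (2).*

*Proof:* Let $a_i=(m_i,\beta_i)$ be a pencil cuspidal at $0$. Then $m_i|\beta_i|=a_0(0)>0$ for all $i$, and $n_i-n_{i+1}$ is a fixed positive multiple of $\delta$. So there is a unique way to shift the indices such that $\beta_0$ is positive and $\beta_1$ is negative. By (7),

$$-h(0)=a_0(0)(n_0-n_1)=m_0\beta_0+m_1(-\beta_1),$$

and this is a positive integer multiple of $\delta$.

Conversely, if $m\beta+m'\beta'=N\delta$ as in (2), then $m|\beta|=m'|\beta'|$. Hence $a_0=(m,\beta)$ and $a_1=(m',-\beta')$ generate a pencil cuspidal at $0$. $\square$

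*Proof:* (of Theorem 1.3) Take $I=(0^+,1^-)$. Here $E(g)=|\lambda|^2-|g\lambda|^2$, so by Lemma 3.2 only finitely many $g\in G_I$ have $g\lambda$ in a given $W$-orbit. We set $z=1$ and put

$$F(\nu)=\sum_{g\lambda=\nu}U_I(g),\qquad Z(\mu)=\frac1{|W_\lambda|}\sum_{w\in W}F(w\mu).$$

By Proposition 6.3, $Z(\mu)$ is the coefficient of $e^\mu$ on the right side of (1). The function $Z$ is $W$-invariant, and it is supported in $\lambda-Q^+$ by Lemma 3.1. Since $E>0$ on $G_I\setminus\{1\}$, we have $Z(\lambda)=1$. It remains to check (3).

An affine root $(m,\beta)$ is positive at $0^+$ exactly when $m\ge1$, or $m=0$ and $\beta$ is negative. So $D_\lambda U_I=0$ gives

$$\begin{aligned}\big(|\lambda+\rho_k|^2-|\nu+\rho_k|^2\big)F(\nu)={}&2\sum_{\beta\in R^+,\ (\beta,\nu)>0}k_\beta(\beta,\nu)F(s_\beta\nu)\\&+\sum_{\beta\in R}\ \sum_{j>\max(0,-(\beta^\vee,\nu))}k_\beta|\beta|^2j\,F(\nu+j\beta)\\&+\frac{(\lambda,\delta)}{(\rho_k,\delta)}\sum_h\theta_0(h)F(h^{-1}\nu).\end{aligned}$$

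Let $\mu$ be dominant. We put $\nu=w\mu$, sum over $w\in W$, and divide by $|W_\lambda|$.

In the first line on the right, replace $w$ by $s_\beta w$ and use $\rho_k-w\rho_k=\sum_{\beta\in R^+\cap wR^-}k_\beta\beta$. This line becomes

$$\frac2{|W_\lambda|}\sum_w(\rho_k,\mu-w\mu)F(w\mu).$$

Subtracting it from the left side leaves $(|\lambda+\rho_k|^2-|\mu+\rho_k|^2)Z(\mu)$.

The second line becomes the same expression with $Z,\mu$ in place of $F,\nu$. For $\beta\in R^+$ and $j\ge1$, we pair the term $(\beta,j)$ with the term $(-\beta,\,j+(\beta^\vee,\mu))$. By $W$-invariance they add up to $2k_\beta(\mu+j\beta,\beta)Z(\mu+j\beta)$. This is the contribution of the real roots to (3).

By Lemma 7.1, the third line becomes $\frac{(\lambda,\delta)}{(\rho_k,\delta)}\sum_Nb_NZ(\mu+N\delta)$. By (2), this is the contribution of the imaginary roots. $\square$

*Proof:* (of Theorem 1.1) Put $k=1$ in Theorem 1.3, and use Lemma 2.2 and Proposition 2.1(4). $\square$

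*Proof:* (of Theorem 1.2) The sums in question are the numbers $U_I^{(r)}(g)$ with $I=(0^+,1^-)$ and $g\lambda\in W\mu$. Only finitely many are non-zero, by Lemma 3.2 and Corollary 5.2. They are determined by $D_\lambda U_I=0$. For $k=1$ this recursion has rational coefficients; for $\Theta_0$, note that $|\beta||\beta'|=|\beta|^2m/m'$ in Lemma 7.1. $\square$

## 8. Indefinite type

Now let $\mathfrak g$ be of indefinite type, with $\eta$ as in the introduction. We shall expand (1) for $\lambda=L\rho$ in powers of $1/L$ and find a non-zero term of order $L^{-2}$.

**8.1. Lemma.** *There are real roots with $|(\beta,\beta')|>|\beta||\beta'|$.*

*Proof:* Otherwise the integers $(\beta,\alpha_i^\vee)$ are bounded. Then $R$ has finite image in the quotient of $\mathbb RQ$ by the radical of the form. So $W$ acts on this quotient through a finite group and preserves a positive definite form there. The Gram matrix of the simple roots for that form is a positive semidefinite symmetrization of the Cartan matrix. This forces finite or affine type [K, Chapter 4]. $\square$

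For $(j,\beta),(j',\beta')\in\mathbb Z\times R^+$, write $(j,\beta)\succ(j',\beta')$ if

$$\Big(\frac j{(\rho,\beta^\vee)},\frac{(\eta,\beta)}{(\rho,\beta)}\Big)>\Big(\frac{j'}{(\rho,\beta'^\vee)},\frac{(\eta,\beta')}{(\rho,\beta')}\Big)$$

lexicographically. With $j,j'\ge1$ in the sums, put

$$F_1=\sum_{j,\beta}\frac{e^{-j\beta}}{(\rho,\beta^\vee)},\qquad F_2=\sum_{(j,\beta)\succ(j',\beta'),\ \beta\ne\beta'}\frac{e^{-j\beta-j's_\beta\beta'}}{(\rho,\beta^\vee)(\rho,\beta'^\vee)} .$$

**8.2. Proposition.** *Suppose that (1) holds for $\lambda=L\rho$ for infinitely many $L$. If $\gamma\in Q^+$ is not a multiple of a real root, then the coefficient of $e^{-\gamma}$ in $F_2-\frac12F_1^2$ is zero.*

*Proof:* Let $h$ be the height of $\gamma$. We work with power series in the $e^{-\alpha_i}$ modulo terms of height greater than $h$.

Rescale time so that $t_a=m/(\rho,\beta^\vee)\in(0,L)$. Then the order and the numbers

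$$c_a=\frac1{(\rho,\beta^\vee)(1+t_a)}$$

do not depend on $L$. Consider a term $(w,J)$ of (1), whose steps have roots $\beta_1,\dots,\beta_r$ and times $t_1,\dots,t_r$. Put $w_i=ws_{\beta_1}\cdots s_{\beta_i}$, $t_0=0$ and $t_{r+1}=L$. Its *deficit* is

$$L\rho-wr_J(L\rho)=\sum_{i=0}^r(t_{i+1}-t_i)(\rho-w_i\rho).$$

We retain only deficits of height at most $h$. So the total time spent with $w_i\ne1$ is at most $h$.

For $L>h$, cut the sequence at every index with $w_i=1$. This produces a *head*, some *loops* and a *tail*, where the head and the tail may be empty. Each piece lasts at most $h$ and has a deficit in $Q^+$, and the deficits add.

Let $Z_L=\sum c_Je^{-\mathrm{deficit}}$, and let $Y_L$ be the part of this sum with empty tail. By the Weyl–Kac formula, $e^{-L\rho}\chi_{L\rho}$ is independent of $L\ge h$ in our truncation. Hence $Z_L$ takes one finite value for infinitely many $L$. Since $Y_L$ increases with $L$, it is bounded.

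Fix $L_0>h+1$ with $Z_{L_0}$ finite. Adding $L-L_0$ to all times identifies the tails for $L_0$ with those for $L$. It also identifies the loops ending in $[L_0-1,L_0)$ with those ending in $[L-1,L)$. It preserves deficits, and multiplies each $c_a$ by at most $(1+L_0)/(1+L)$. Therefore the tails and loops of these kinds having at least $r$ steps have total weight $O(L^{-r})$.

Whatever precedes one of these pieces has a generating series between $Y_{L-1-h}$ and $Y_L$, coefficientwise. Loops have an even number of steps, so $Y_L-Y_{L-1}=O(L^{-2})$. Using this estimate once more, we get

$$Y_L-Y_{L-1}=Y_L\,\ell_L+O(L^{-4}),\qquad Z_L=Y_L\big(1+f_L+L^{-2}F_2\big)+O(L^{-3}).$$

Here $\ell_L$ counts the two-step loops ending in $[L-1,L)$, and $f_L=L^{-1}F_1+O(L^{-2})$ counts the one-step tails. In a tail, the step $(m,\beta)$ corresponds to $j=L(\rho,\beta^\vee)-m$.

Both $\ell_L$ and $f_L$ involve only multiples of real roots. Taking logarithms, we find that the coefficient of $e^{-\gamma}$ in $\log Y_L$ is a constant plus $O(L^{-3})$. So the coefficient in $\log Z_L$ is that constant, plus $L^{-2}$ times the coefficient in $F_2-\frac12F_1^2$, plus $O(L^{-3})$. It takes the same value infinitely often, and the result follows. $\square$

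**8.3. Proposition.** *There is a $\gamma\in Q^+$ with $|\gamma|^2<0$ for which the coefficient of $e^{-\gamma}$ in $F_2-\frac12F_1^2$ is negative.*

*Proof:* First let $\gamma\in Q^+$ be any element with $|\gamma|^2<0$. Consider the ordered pairs $(\beta,\beta')$ of distinct positive real roots with $\gamma=q\beta+q'\beta'$ for some integers $q,q'$. These integers are non-zero and not both negative. Put

$$\omega=\frac1{(\rho,\beta^\vee)(\rho,\beta'^\vee)},\qquad o=\big[(q+q'(\beta^\vee,\beta'),\beta)\succ(q',\beta')\big],$$

where $[\ ]$ denotes the truth value. The coefficients of $e^{-\gamma}$ in $F_2$ and $F_1^2$ are $\sum[q'>0]\,o\,\omega$ and $\sum[q,q'>0]\,\omega$.

Our set of pairs is stable under the swap $(\beta,\beta')\mapsto(\beta',\beta)$ and the shift $(\beta,\beta')\mapsto(\beta',\pm s_{\beta'}\beta)$. We compare the two sums on each class generated by these operations.

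A shift orbit corresponds to unit vectors with $n_{i+1}=2\nu n_i-n_{i-1}$, where we choose signs so that $\nu=(n_0,n_1)\ge0$. The numbers $l_i=(\rho,n_i)$ are non-zero. If $\nu<1$, the orbit is periodic. If $\nu\ge1$, the $l_i$ must change sign, because the reflection in $n_0$ sends $n_i$ to $-n_{-i}$ and has only finitely many inversions. So, up to a factor, $l_i$ is

$$\sin(i\vartheta+\varphi),\qquad i+\varphi,\qquad\text{or}\qquad\sinh(i\vartheta+\varphi),$$

according as $\nu<1$, $\nu=1$ or $\nu>1$. In each case $l_i^2-l_{i-1}l_{i+1}>0$, and $\sum\omega$ converges on the orbit.

The sum $\Lambda=\sum1/l_{i-1}l_i$ over the orbit telescopes, by means of $\cot$, $1/x$ and $\coth$ respectively. It is zero for $\nu\le1$. For $\nu=\cosh\vartheta>1$ with $\vartheta>0$, it is a positive multiple of $\coth(-\infty)-\coth(+\infty)$, and hence negative.

Let $\mathsf S$ be the linear map $n_i\mapsto n_{i+1}$ of the plane spanned by the orbit, and put $\Omega=(\rho,\mathsf S\gamma)$. Write $\gamma=pn_{i-1}+p'n_i$. For the $i$-th pair, the first coordinates compared in $o$ are $(p+2\nu p')/2l_{i-1}$ and $p'/2l_i$. Their difference is $\Omega/2l_{i-1}l_i$. The difference of the second coordinates is a non-zero constant divided by $l_{i-1}l_i$. Hence

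$$o-\tfrac12=\tfrac12\,\sigma\,\operatorname{sgn}(l_{i-1}l_i),$$

where $\sigma=\pm1$ is constant on the orbit, and $\sigma=\operatorname{sgn}\Omega$ if $\Omega\ne0$.

The sign of $q'$ is that of $p'l_i$, and

$$l_i^2(\rho,\gamma)-l_{i-1}l_i\Omega=p'l_i\,(l_i^2-l_{i-1}l_{i+1}).$$

So $q'<0$ implies $o=1$; that is, $[q'>0]\,o=o-[q'<0]$. Also $[q,q'>0]=1-[q<0]-[q'<0]$. Since a class is stable under the swap, its contribution to $F_2-\frac12F_1^2$ is $\sum(o-\frac12)\omega$. Each shift orbit contributes $\frac18|\beta||\beta'|\,\sigma\Lambda$ to this sum.

Classes with $\nu\le1$ therefore contribute zero. A class with $\nu>1$ consists of two shift orbits, with the same $\Lambda<0$ and with maps $\mathsf S$ and $\mathsf S^{-1}$. Since

$$(\rho,\mathsf S\gamma)+(\rho,\mathsf S^{-1}\gamma)=2\nu(\rho,\gamma)>0,$$

the two signs $\sigma$ are not both negative. Thus no class makes a positive contribution.

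We now choose $\gamma$. By Lemma 8.1 there is a pair $(\beta,\beta')$ with $\nu=\cosh\vartheta>1$. Changing all signs if necessary, we may assume that $l_i$ increases, and write $n_i=e^{i\vartheta}u_+-e^{-i\vartheta}u_-$. The vectors $u_\pm$ are limits of positive multiples of positive roots. They satisfy $|u_\pm|^2=0$ and $(u_+,u_-)=-\frac12$.

Take $\gamma\in\mathbb Z\beta+\mathbb Z\beta'$ in the open cone spanned by $u_\pm$. Then $\gamma\in Q^+$ and $|\gamma|^2<0$. The maps $\mathsf S^{\pm1}$ preserve this cone, so both signs $\sigma$ are positive. The class of $(\beta,\beta')$ therefore makes a negative contribution. $\square$

*Proof:* (of Theorem 1.4) Combine Propositions 8.2 and 8.3. $\square$

## 9. References

[BKP] Braverman, A.; Kazhdan, D.; Patnaik, M.: Iwahori–Hecke algebras for $p$-adic loop groups. *Invent. Math.* **204** (2016), 347–442

[C1] Cherednik, I.: Elliptic quantum many-body problem and double affine Knizhnik–Zamolodchikov equation. *Comm. Math. Phys.* **169** (1995), 441–461

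[C2] Cherednik, I.: Intertwining operators of double affine Hecke algebras. *Selecta Math.* **3** (1997), 459–495

[EK] Etingof, P.; Kirillov, A., Jr.: On the affine analogue of Jack and Macdonald polynomials. *Duke Math. J.* **78** (1995), 229–256

[HP] Hébert, A.; Philippe, P.: On affine Kazhdan–Lusztig R-polynomials for Kac–Moody groups. arXiv:2410.04872

[K] Kac, V.: Infinite Dimensional Lie Algebras, third edition. Cambridge Univ. Press, 1990

[Li] Littelmann, P.: Paths and root operators in representation theory. *Ann. of Math.* **142** (1995), 499–525

[LP] Lenart, C.; Postnikov, A.: A combinatorial model for crystals of Kac–Moody algebras. *Trans. Amer. Math. Soc.* **360** (2008), 4349–4381

[Mu] Muthiah, D.: Double-affine Kazhdan–Lusztig polynomials via masures. arXiv:1910.13694

[O] Opdam, E.: Harmonic analysis for certain representations of graded Hecke algebras. *Acta Math.* **175** (1995), 75–121

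[RY] Ram, A.; Yip, M.: A combinatorial formula for Macdonald polynomials. *Adv. Math.* **226** (2011), 309–331

[S] Sahi, S.: A new formula for weight multiplicities and characters. *Duke Math. J.* **101** (2000), 77–84

[Su] Su, C.: Restriction formula for stable basis of the Springer resolution. *Selecta Math.* **23** (2017), 497–518
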